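# Certified Bond-weighted Tensor Renormalization Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We equip the bond-weighted tensor renormalization group (BTRG) with rigorous error bars. For reflection-symmetric networks on the square lattice, including the ferromagnetic Ising and Potts models at any temperature, the singular values of a single run give upper and lower bounds on the exact free energy. The cost remains $O(\chi^5)$ per step at bond dimension $\chi$. The bounds rest on an inequality that the renormalization preserves at the hyperparameter $k=-\frac12$. We also prove that the interval shrinks as a power of $\chi$ whenever the free energy on a cylinder has the usual inverse-square finite-size correction. For the Ising model we verify this condition and obtain an error $O(\chi^{-1/5})$ uniformly in temperature, including the critical point.

---

Onsager's solution of the square-lattice Ising model [1] is one of the few cases in which the free energy of a critical system is known exactly. For most other models it must be computed numerically, and the tensor renormalization group (TRG) of Levin and Nave [2] has become a standard tool. TRG writes the partition function as a tensor network and coarse-grains it repeatedly, keeping $\chi$ singular values at each step.

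Many refinements address the loss of accuracy near criticality. The second renormalization group [3], the higher-order TRG (HOTRG) [4], and the variational boundary method [5] include more of the environment in each truncation. Other schemes remove short-range loop entanglement [6]. Adachi, Okubo, and Todo [7] found a particularly cheap improvement, BTRG, which leaves the $k$th power of the singular values on the bonds. At $k=-\frac12$ it outperformed TRG and HOTRG in their Ising benchmarks. They motivated this value by a stationarity condition that neglects the singular vectors.

Our knowledge of the accuracy of these methods at criticality is numerical. Fits give free-energy errors near $\chi^{-4}$ for HOTRG [8] and $\chi^{-4.4}$ for BTRG [9], but a run does not bound its own error.

Rigorous approaches have other limits. Tensor renormalization has been controlled at high and low temperature [10], with explicit Ising free-energy bounds in the region $\beta\le0.12$, far from $\beta_c\approx0.44$ [11]. Polynomial-time algorithms based on correlation decay exclude critical points [12]. Cylinder transfer matrices do give upper bounds at criticality [13], but accuracy $\epsilon$ then takes a time exponential in $\epsilon^{-1/2}$. Convex relaxations certify energies of quantum chains and contractions of matrix product states, while practical certified contraction in two dimensions has remained a challenge [14].

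In this Letter, we extend BTRG so that it returns an interval that provably contains the exact free energy (Theorem 1). We then show that the interval shrinks as a power of $\chi$ (Theorem 2). To our knowledge, this is the first proof of power-law convergence for a TRG-type algorithm at a critical point. The step that singles out $k=-\frac12$ is given below, and the Supplemental Material completes the proofs.

We picture a real rank-3 tensor $\Delta_{(a,b),i}$ as a right isosceles triangle, with indices $a,b$ on the short sides and $i$ on the hypotenuse. We consider networks obtained by repeatedly reflecting a nonzero triangle $\Delta_0$ in its sides. The site tensor is the square $Q_0=\Delta_0\Delta_0^{\mathsf T}$, with legs of dimension at most $D$. Every nearest-neighbor spin model with a positive semidefinite bond Boltzmann matrix $K$ has this form, with

$$
(\Delta_0)_{(a,b),i}=(K^{1/2})_{ai}(K^{1/2})_{bi}.
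$$

Let $\kappa$ be the partition function per site in the thermodynamic limit, so that $\ln\kappa=-\beta f$.

We write BTRG with rank-3 tensors, as in Ref. [9], and keep the reflection symmetry explicit, as in Ref. [15]. Starting from the identity matrix $G_0$, we diagonalize

$$
M_n=\Delta_n^{\mathsf T}(G_n\otimes G_n)\Delta_n . \tag{1}
$$

Let $\sigma_n$ be the diagonal matrix of its $\chi$ largest eigenvalues in decreasing order, omitting zeros. Let $W_n$ be the isometry formed by the corresponding eigenvectors. The update is

$$
\Delta_n'=\Delta_nW_n,\qquad G_{n+1}=\sigma_n^{-k},\qquad
(\Delta_{n+1})_{(i,j),(b,c)}=\sum_a(\Delta'_n)_{(a,b),i}(\Delta'_n)_{(a,c),j}. \tag{2}
$$

We do not rescale the tensors; in practice their scale factors are stored as logarithms. We take $\chi\ge D^2$, so that nothing is discarded at $n=0,1$.

To identify this with BTRG, put $Q_n=\Delta_n\Delta_n^{\mathsf T}$. The site tensor of Ref. [7] is $T_n=(G_n^{1/2})^{\otimes4}Q_n$, and its bond tensor is $G_n^{-1}$. The nonzero singular values of $T_n$ across its diagonal are the nonzero eigenvalues of $M_n$. The rank-3 factor $U\sigma^{(1-k)/2}$ of Ref. [7] equals $(G_n^{1/2})^{\otimes2}\Delta'_nG_{n+1}^{1/2}$. Contracting four mirror copies of it through $G_n^{-1}$ gives $T_{n+1}$.

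We record two numbers at each step. One is the largest eigenvalue $s_n$ of $M_n$. The other is

$$
\bar\delta_n=\big[\min(\sigma_n)\,(\operatorname{tr}M_n-\operatorname{tr}\sigma_n)\big]^{1/2}, \tag{3}
$$

where $\min(\sigma_n)$ is the smallest retained eigenvalue. It bounds from above the root sum of squares $\delta_n$ of the discarded eigenvalues. The trace costs $O(\chi^4)$ operations, so a step still costs $O(\chi^5)$ with partial diagonalization [7,16]. Let $\kappa_\chi$ be the BTRG estimate of $\kappa$ in the limit of many steps.

**Theorem 1.** *Let $k=-\frac12$. For every $N\ge1$,*

$$
L_N\le\ln\kappa_\chi\le\ln\kappa\le U_N, \tag{4}
$$

*where*

$$
L_N=2^{-N}\ln\frac{s_N}{\chi s_{N-1}},
$$

$$
U_N=2^{-N-1}\ln(\chi s_0s_N)+\sum_{n=1}^{N-1}2^{-n}\ln\!\Big(1+s_0\bar\delta_n\,e^{-2^{n+1}L_N}\Big).
$$

Thus BTRG is variational, and its discarded singular values bound its error on the infinite lattice. No gap, decay of correlations, or smallness of the truncation is assumed.

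Next, we consider the width of the interval. Let $\kappa_\ell$ be the partition function per site on an infinite cylinder with circumference vector $(m,0)$ or $(m,m)$, where $m=4,8,16,\dots$ and $\ell$ is the length of this vector. We assume that, for some $\gamma>0$,

$$
\ln\kappa_\ell\le\ln\kappa+\gamma/\ell^2 . \tag{5}
$$

This is a condition on the exact model only. It is the standard finite-size law at a conformal critical point, where the correction is asymptotically $\pi c/6\ell^2$ [17]. It also holds whenever the corrections decay exponentially.

**Theorem 2.** *Let $k=-\frac12$, assume Eq. (5), and fix*

$$
0<\alpha<\min\Big\{\frac7{32},\ \frac{7\ln2}{34\gamma}\Big\}.
$$

*There are $C$ and $\chi_0$, depending only on $D$, $\gamma$, and $\alpha$, such that for $\chi\ge\chi_0$ and $N=\lfloor\alpha\log_2\chi\rfloor$,*

$$
U_N-L_N\le C\chi^{-\alpha}\ln^2\chi . \tag{6}
$$

Under Eq. (5), a certified accuracy $\epsilon$ therefore takes a number of operations polynomial in $1/\epsilon$.

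For the zero-field Ising ferromagnet, we prove Eq. (5) with $\gamma=2/\pi$ at every temperature. The minimum in Theorem 2 is then $7/32>1/5$. Hence

$$
0\le\ln\kappa-\ln\kappa_\chi\le C\chi^{-1/5} \tag{7}
$$

for large $\chi$, with one constant for all temperatures, including $\beta_c$.

We now explain the role of $k=-\frac12$. A truncation is small in the weighted tensor $T_n$, but the bonds carry $G_n^{-1}$, which could amplify the error. We must show that the neighboring triangles absorb these large factors. Define $\Gamma_n=\Delta_n'G_{n+1}^{-1/2}$. For a vector $v$, regard $\Gamma_nv$ as a matrix indexed by the two short sides. We write $\|\cdot\|_p$ for the Schatten norm and $|v|$ for the Euclidean norm.

**Lemma 1.** *Let $k=-\frac12$. If $\|\Gamma_nv\|_4^2\le\lambda|v|^2$ for all complex $v$, then $\Gamma_{n+1}$ satisfies the same inequality with the same $\lambda$.*

*Proof.* Write $G=G_{n+1}$ and $\sigma=\sigma_{n+1}$. On the strip $0\le\operatorname{Re}\zeta\le1$, consider the bounded analytic matrix function

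$$
\Phi(\zeta)=G^{\frac12-\zeta}\,\big[\Delta'_{n+1}\sigma^{(\zeta-1)/2}v\big]\,G^{\frac12-\zeta}.
$$

Imaginary powers of $G$ and $\sigma$ are unitary. For $\operatorname{Re}\zeta=0$, the relation $W_{n+1}^{\mathsf T}M_{n+1}W_{n+1}=\sigma$ therefore gives $\|\Phi\|_2=|v|$.

For $\operatorname{Re}\zeta=1$, the vector $x=W_{n+1}\sigma^{(\zeta-1)/2}v$ is a matrix $x_{bc}$ with $\|x\|_2=|v|$. For unit vectors $u,u'$, Eq. (2) and Hölder's inequality give

$$
\big|u^{\mathsf T}G^{-1/2}[\Delta_{n+1}x]G^{-1/2}u'\big|
=\big|\operatorname{tr}[(\Gamma_nu)\,x\,(\Gamma_nu')^{\mathsf T}]\big|
\le\|\Gamma_nu\|_4\|x\|_2\|\Gamma_nu'\|_4\le\lambda|v|.
$$

Thus $\|\Phi\|_\infty\le\lambda|v|$ on this line. The three-lines theorem for Schatten norms [18] bounds $\|\Phi(\frac12)\|_4$ by the geometric mean of the two boundary bounds, which is $\lambda^{1/2}|v|$. Finally, $\Phi(\frac12)=\Delta'_{n+1}\sigma^{-1/4}v=\Gamma_{n+1}v$. ∎

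The last equality requires $\sigma^{k/2}=\sigma^{-1/4}$, which is the choice $k=-\frac12$. Lemma 1 is an exact counterpart of the stationarity condition of Ref. [7]. It includes the singular vectors and holds at finite $\chi$ and away from fixed points.

The proof never uses that the retained eigenvalues are the largest. It therefore applies to the doubled sequence $\Delta_n\otimes\Delta_n$, $G_n\otimes G_n$, $W_n\otimes W_n$. Since $\Gamma_0^{\mathsf T}\Gamma_0=\sigma_0^{1/2}$, we have $\|\Gamma_0\otimes\Gamma_0\|_\infty^2=s_0$. Consequently, for all $n$,

$$
\|(\Gamma_n\otimes\Gamma_n)v\|_4^2\le s_0|v|^2, \tag{8}
$$

where the two first short sides form the row index. This is why the single constant $s_0$ multiplies every truncation error in Theorem 1.

The corner double line tensors [6] show what the weights gain. Let each corner carry $w^{1/4}$, where $w$ is positive and diagonal, has unit trace, and is not proportional to the identity. Without truncation, Eqs. (1) and (2) give $G_n\propto w^{g_n}\otimes w^{g_n}$ with $g_{n+1}=-k(g_n+\frac14)$. For $|k|<1$, the corner matrices of $T_n$ thus converge to $w^x$ with $x=1/[4(1+k)]$, while those of its environment converge to $w^{1-x}$. The tensor is proportional to its own environment only at $k=-\frac12$. There, the normalized squared singular values are exactly the fractions of the partition function carried by the corresponding states.

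In summary, we have supplemented BTRG with two-sided free-energy bounds at no extra leading cost. We have proved power-law convergence under the usual finite-size law, and unconditionally for the Ising model.

These results improve the guarantees of BTRG. Its point estimate is unchanged, and we report no simulations or numerical comparison with Refs. [5,6]. The theorems assume exact arithmetic and exact eigenvectors, and the proven exponent is far below the observed one. Sharpening it, verifying Eq. (5) for other critical models, and removing the reflection symmetry remain open problems.

# Supplemental material

## I. Norms from reflections

For a tensor, $\|\cdot\|_2$ is the Frobenius norm. It is submultiplicative under contraction of distinct tensors.

The *mirror network* of a real rank-4 tensor $X$ is obtained by repeatedly reflecting $X$ in its sides. For even $m,m'$, let $Z_{m,m'}(X)$ be its contraction on an $m\times m'$ torus. If $V$ is a periodic row of $m'$ tensors, regarded as a transfer matrix, then

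$$
Z_{m,m'}(X)=\operatorname{tr}(VV^{\mathsf T})^{m/2}=\|V\|_m^m. \tag{S1}
$$

Hence $Z_{m,m'}^{1/mm'}$ is nonincreasing in $m$, and likewise in $m'$. Define

$$
h_m(X)=\lim_{m'\to\infty}Z_{m,m'}(X)^{1/mm'},\qquad z(X)=\lim_{m\to\infty}h_m(X).
$$

The transfer matrix of a ring of $m$ tensors has operator norm $h_m(X)^m$. The quantity $z$ is invariant under rotations and reflections of $X$. If $X$ is symmetric about a diagonal, $h_m$ is the same for both directions of the cylinder.

Cutting the torus along two opposite lattice lines writes any contraction as an inner product. The Cauchy–Schwarz inequality bounds it by the geometric mean of the contractions of the two reflected halves. This is the hypothesis of the chessboard estimate [19], which gives, for arbitrary tensors $X_v$ on the sites,

$$
|Z(\{X_v\})|\le\prod_vZ_{m,m'}(X_v)^{1/mm'}. \tag{S2}
$$

The use of such reflection inequalities to construct norms is known from graph theory [20].

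**Lemma 2.**

(a) *The functions $h_m$ and $z$ obey the triangle inequality. They do not increase when an orthogonal projector, or the transpose of an isometry, acts on a leg.*

(b) *We have*

$$
\max|X_{abcd}|\le z\le h_m\le h_2^{2/m}z^{1-2/m},\qquad h_2\le\|X\|_2,
$$

$$
h_2(X)^2=\max_{A,B}\langle X,(A\otimes B)X\rangle. \tag{S3}
$$

*Here $A,B\ge0$ have unit Frobenius norm and act on the two legs along the cylinder axis.*

(c) *Suppose the mirror network of $X$ is built from finitely many kinds of elementary tensors, and these can be regrouped into another square lattice, possibly shifted or tilted. Let its cells have $r$ times the area of $X$, with $z\le z_{\rm b}$ on black cells and $z\le z_{\rm w}$ on white cells of a checkerboard. Then $z(X)^{2r}\le z_{\rm b}z_{\rm w}$.*

*Proof.* (a) Expand $Z_{m,m'}(X+Y)$ and apply Eq. (S2) to each term to get the triangle inequality. An orthogonal matrix on a leg cancels against its mirror image. A projector $P$ is the average of the orthogonal matrices $1$ and $2P-1$, so it cannot increase $h_m$ or $z$. For an isometry $W$, applying $W^{\mathsf T}$ gives the same network as applying $WW^{\mathsf T}$.

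(b) Projecting every leg onto a basis vector gives the first inequality. The upper bound on $h_m$ follows from Eq. (S1) and $\|V\|_m\le\|V\|_2^{2/m}\|V\|_q^{1-2/m}$, by taking $m'\to\infty$ and then $q\to\infty$. The ring of two tensors has matrix elements $\langle X,(A\otimes B)X\rangle$. Polar decomposition and Cauchy–Schwarz show that positive $A,B$ attain its operator norm. This gives Eq. (S3), and hence $h_2\le\|X\|_2$.

(c) By Eq. (S2), an $L\times L$ block of new cells, with $L$ even, has $z\le(z_{\rm b}z_{\rm w})^{L^2/2}$. By (b), its Frobenius norm is at most $C^L$ times this bound. An $L'\times L'$ mirror block of $X$ has Frobenius norm at least $z(X)^{L'^2}$. It consists of $L'^2/(rL^2)+O(L')$ of the smaller blocks and $O(LL')$ leftover elementary tensors. Apply submultiplicativity, and let $L'\to\infty$ and then $L\to\infty$. ∎

## II. Proof of the two-sided bound

Write

$$
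P_n=W_nW_n^{\mathsf T},\quad Q'_n=\Delta_nP_n\Delta_n^{\mathsf T},\quad E_n=Q_n-Q_n',\quad z_n=z(Q_n),\quad z'_n=z(Q'_n).
$$

*Variational property.* Let $R(\Delta)$ be the ring of four mirror copies of a triangle around its right angle. The squares $R(\Delta)$ and $\Delta\Delta^{\mathsf T}$ generate the same network. Applying Lemma 2(c) in both directions gives

$$
z(R(\Delta))=z(\Delta\Delta^{\mathsf T})^2. \tag{S4}
$$

By Eq. (2), $Q_{n+1}=R(\Delta'_n)$, which is $R(\Delta_n)$ with $W_n^{\mathsf T}$ on each leg. Therefore

$$
z_{n+1}=(z'_n)^2\le z_n^2. \tag{S5}
$$

The sequence $z_n^{1/2^n}$ is thus nonincreasing and starts at $z_0=\kappa$. Its limit is the BTRG estimate $\kappa_\chi$, because closing the network on a $2\times2$ torus gives $z_n\le Z_{2,2}(Q_n)^{1/4}\le\chi^2z_n$. This proves $\kappa_\chi\le\kappa$.

*Lower bound.* For $n\ge1$, put $r_n=s_n/s_{n-1}$. Let $v$ be the leading unit eigenvector of $M_n$, and let $y=\Delta_nv$, a matrix of size at most $\chi\times\chi$. Since $\|G_n\|_\infty^2=s_{n-1}$,

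$$
s_n=\|G_n^{1/2}yG_n^{1/2}\|_2^2\le s_{n-1}\|y\|_2^2 .
$$

It follows that

$$
(Q_{n+1})_{1111}=\|y\|_4^4\ge\|y\|_2^4/\chi\ge r_n^2/\chi.
$$

Lemma 2(b) gives $z_{n+1}\ge r_n^2/\chi$. Also $s_{n+1}\ge(T_{n+1})_{1111}=s_n(Q_{n+1})_{1111}$, so $r_{n+1}\ge r_n^2/\chi$. Thus $(r_n/\chi)^{1/2^n}$ is nondecreasing and is at most $z_{n+1}^{1/2^{n+1}}$. This proves $L_N\le\ln\kappa_\chi$.

*Upper bound.* For $n\ge1$, let $Y$ have the same legs as $Q_n$. Attach to $Y$ the four triangles $\Delta'_{n-1}$ that surround $Q_n$ in the network. They touch $Y$ along their hypotenuses, and the result is a tilted square $\Diamond(Y)$ of twice the area. We claim that

$$
z(\Diamond(Y))\le s_0\|\hat Y\|_2,\qquad \hat Y=(G_n^{1/2})^{\otimes4}Y. \tag{S6}
$$

Indeed, $\Diamond(Y)=\Gamma_{n-1}^{\otimes4}\hat Y$. One side of $\Diamond(Y)$ consists of short sides of the same kind from two adjacent triangles. The opposite side comes in the same way from the other two triangles. Let $A\ge0$, with $\|A\|_2=1$, act on the first side. For $y=(\Gamma_{n-1}\otimes\Gamma_{n-1})v$, Eq. (8) gives

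$$
\langle y,Ay\rangle\le\|A\|_2\|y\|_4^2\le s_0|v|^2 .
$$

So $(\Gamma_{n-1}^{\otimes2})^{\mathsf T}A\,\Gamma_{n-1}^{\otimes2}\le s_0$, and the same holds for $B$ on the opposite side. Equation (S3) now gives $h_2(\Diamond(Y))^2\le s_0^2\|\hat Y\|_2^2$, which proves Eq. (S6).

The tensor $\Diamond(Q_n)$ is a $2\times2$ mirror block of $Q'_{n-1}$, so $z(\Diamond(Q_n))=z_n^2$. Taking $Y=Q_n$ and $Y=E_n$ in Eq. (S6), we obtain

$$
z_n^2\le s_0\|T_n\|_2\le\chi s_0s_n,\qquad z(\Diamond(E_n))\le s_0\delta_n. \tag{S7}
$$

The mirror network of $\Diamond(Q'_n)$ regroups into a checkerboard of $Q'_n$ and $Q_n$, because the four outer triangles meeting at each corner form $R(\Delta'_{n-1})=Q_n$. The triangle inequality and Lemma 2(c) therefore give

$$
z_n^2-s_0\delta_n\le z(\Diamond(Q'_n))\le z_nz'_n .
$$

Since $z_nz_n'\ge z_{n+1}\ge\kappa_\chi^{2^{n+1}}\ge e^{2^{n+1}L_N}$, we find

$$
z_n/z'_n\le1+s_0\bar\delta_n\,e^{-2^{n+1}L_N}.
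$$

Finally, Eq. (S5) and $z_0'=z_0$ give

$$
\ln\kappa=2^{-N}\ln z_N+\sum_{n=1}^{N-1}2^{-n}\ln(z_n/z'_n).
$$

Bounding $z_N$ by Eq. (S7) yields $\ln\kappa\le U_N$, and Theorem 1 follows. ∎

We will also need

$$
z(E_n)^2\le s_0\delta_n. \tag{S8}
$$

By Eq. (S4), the left side is the value of $z$ for $R(\Delta_n)$ with $1-P_n$ on all four legs. Removing the projectors from two opposite legs cannot decrease it. The resulting mirror network is a checkerboard of $E_n$ and $Q_n$, which regroups into copies of $\Diamond(E_n)$. Lemma 2(c) and Eq. (S7) then give Eq. (S8).

## III. Proof of power-law convergence

Rescale $\Delta_0$ so that $\kappa=1$. This shifts $\ln\kappa$, $L_N$, and $U_N$ equally. By Lemma 2(b), the entries of $Q_0$ are now at most one in magnitude, so the tensors in the first few steps are bounded in terms of $D$. Below, $C$ denotes constants depending only on $D,\gamma,\alpha$.

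The restriction on $\alpha$ allows us to fix $\varepsilon,\eta>0$ such that $H=e^{\gamma/16+\varepsilon}$ satisfies

$$
2^N\le\chi^{7/32-\eta},\qquad H^{17N}\le\chi^{7/32-\eta}. \tag{S9}
$$

We prove by induction that, for large $\chi$,

$$
h_4(Q'_n)\le H\qquad(n\le N). \tag{S10}
$$

Equation (5) states that $h_m(Q'_0)$ and $h_m(Q'_1)$ are at most $e^{\gamma/m^2}$, which covers $n=0,1$. Assume Eq. (S10) below level $n$, and let $j\le n$.

Let $B_j=R(\Delta_{j+1})$. This is the $2\times2$ mirror block of $Q'_j$ whose four hypotenuses meet at the center. Applying $W_{j+1}^{\mathsf T}$ to its legs gives $Q_{j+2}$, so

$$
h_m(Q_{j+2})\le h_{2m}(Q'_j)^4,\qquad\|Q_{j+2}\|_2\le\|B_j\|_2 . \tag{S11}
$$

*Step 1: weighted tensors.* We have

$$
\|T_j\|_2^2=\big\langle(G_j\otimes1\otimes G_j\otimes1)Q_j,\ (1\otimes G_j\otimes1\otimes G_j)Q_j\big\rangle,
$$

with the legs in cyclic order. Cauchy–Schwarz and Eq. (S3) give $\|T_j\|_2\le h_2(Q_j)\|G_j\|_4^2$. Here $\|G_j\|_4^2=\|\sigma_{j-1}\|_2\le\|T_{j-1}\|_2$, which again uses $k=-\frac12$. For $j\ge2$, Eq. (S11) gives $h_2(Q_j)\le H^4$. Hence

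$$
\|M_j\|_2=\|T_j\|_2\le CH^{4j}. \tag{S12}
$$

*Step 2: unweighted tensors.* Removing a projector $\Pi$ that lies along a mirror axis of a block cannot decrease its Frobenius norm, because $0\le Y\Pi Y^{\mathsf T}\le YY^{\mathsf T}$. For $j\ge2$, remove in turn the projectors $P_j$ on the two diagonals of $B_j$, the projectors $P_{j-1}$ on its two midlines, and the matrices $W_{j-1}^{\mathsf T}$ on its outer legs. The result is a $4\times4$ mirror block of $Q'_{j-2}$.

Its squared norm has the form $|\mathcal V\mu|^2$. The vector $\mu$ is the first column, contracted with a copy of itself over the outer legs. The matrix $\mathcal V$ is the second column, doubled in the same way, which is a ring of eight tensors. The quantity $|\mu|^2$ is the squared norm of the block without its two middle columns.

Deleting these columns thus loses at most a factor $h_8(Q'_{j-2})^8\le H^8$ in norm. Deleting the two middle rows then loses at most $h_4(Q'_{j-2})^4\le H^4$. The four remaining corners form $B_{j-2}$. Therefore $\|B_j\|_2\le H^{12}\|B_{j-2}\|_2$, and

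$$
\|Q_j\|_2\le CH^{6j}. \tag{S13}
$$

*Step 3: discarded eigenvalues.* Apply Hölder's inequality to Eq. (1). If $1/p=1/2+1/(2q)$, then

$$
\|M_j\|_p\le\|\Delta_j\|_4^2\,\|G_j\|_{2q}^2\le\|Q_j\|_2\,\|M_{j-1}\|_q .
$$

Three applications lead from the index $2$ through $4/3$ and $8/7$ to $16/15$. Equations (S12) and (S13) thus give $\|M_j\|_p\le CH^{22j}$ for $p=16/15$.

The $\chi$th eigenvalue of $M_j$ is at most $\chi^{-1/p}\|M_j\|_p$, so $\delta_j^2\le\chi^{1-2/p}\|M_j\|_p^2$. The rank of $M_j$ is at most $\chi^2$, so $\operatorname{tr}M_j\le\chi^{2-2/p}\|M_j\|_p$. Using Eqs. (3) and (S8), we obtain

$$
\bar\delta_j\le C\chi^{-13/32}H^{22j},\qquad z(E_j)\le C\chi^{-7/32}H^{11j}. \tag{S14}
$$

Since $0\le E_j\le Q_j$, we also have $h_2(E_j)\le\|E_j\|_2\le CH^{6j}$. Lemma 2(b) and Eq. (S9) now give two bounds for $m\ge4$:

$$
h_m(E_j)\le h_4(E_j)\le C\chi^{-\eta/2},\qquad
h_m(E_j)\le CH^{11j}\chi^{-\frac7{32}(1-\frac2m)}. \tag{S15}
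$$

*Step 4: closing the induction.* The triangle inequality and Eq. (S11) give

$$
h_m(Q'_j)\le h_{2m}(Q'_{j-2})^4+h_m(E_j).
$$

With $\ln^+x=\max(0,\ln x)$, we have $\ln^+(x^4+y)\le4\ln^+x+y$ for $x,y\ge0$. Iterating down to level $0$ or $1$ and using Eq. (5), we find

$$
\ln h_4(Q'_n)\le\frac\gamma{16}+\sum_{i\ge0,\ n-2i\ge2}4^i\,h_{2^{i+2}}(E_{n-2i}).
$$

Fix $i_0$ with $2^{-i_0}\le\eta$. For $i<i_0$, use the first bound in Eq. (S15). For $i\ge i_0$, use the second together with

$$
4^iH^{11(n-2i)}\le\max(2,H^{11})^N\le\chi^{7/32-\eta}.
$$

Every term is at most $C\chi^{-\eta/2}$. The sum is therefore at most $CN\chi^{-\eta/2}$, which is less than $\varepsilon$ for large $\chi$. This proves Eq. (S10), so Eqs. (S12)–(S14) hold for all $j\le N$.

*Step 5: width of the interval.* From Eq. (S5) and $z'_j\ge z_j-z(E_j)$,

$$
1-z_N\le\sum_{j<N}2^{N-j}z(E_j)\le CN\chi^{-\eta}\le\tfrac12 .
$$

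Equation (S7) gives $s_N\ge1/(C\chi)$, and Eq. (S12) gives $s_{N-1},s_N\le C\chi$. Thus $0\le-L_N\le C2^{-N}\ln\chi$. Using $\ln(1+xy)\le x+\ln y$ for $x\ge0$ and $y\ge1$, we get

$$
U_N\le C2^{-N}\ln\chi+2N|L_N|+C\chi^{-13/32}\sum_{n<N}2^{-n}H^{22n}.
$$

By Eq. (S9), both $2^N$ and $H^{22N}$ are at most $\chi^{13/32}$, so the last term is at most $CN2^{-N}$. Hence $U_N-L_N\le CN2^{-N}\ln\chi$, which proves Theorem 2. ∎

## IV. Finite-size correction for the Ising model

The exact solution [1,21] gives

$$
\ln\kappa=\tfrac12\Big\langle\ln\big[4\cosh^22\beta-4\sinh2\beta\,(\cos\theta+\cos\phi)\big]\Big\rangle,
$$

averaged over all $\theta,\phi$. The largest eigenvalues of the row and diagonal transfer matrices give the same formula for $\ln\kappa_\ell$, with the average restricted to $e^{i\mathbf w\cdot(\theta,\phi)}=-1$. Here $\mathbf w=(m,0)$ or $(m,m)$ is the circumference vector.

Put $t=2\sinh2\beta/\cosh^22\beta\in[0,1]$. Expanding the logarithm shows that its Fourier coefficient at $\mathbf x\ne0$ is $-g_t(\mathbf x)$, where

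$$
g_t(\mathbf x)=\sum_{n\ge1}\frac{t^n}{n}\,p_n(\mathbf x)
$$

and $p_n$ is the $n$-step distribution of the simple random walk on $\mathbb Z^2$. Therefore

$$
\ln\kappa_\ell-\ln\kappa=\sum_{u\ge1}(-1)^{u+1}g_t(u\mathbf w).
$$

We have $p_n(x,y)=b_n(x+y)\,b_n(x-y)$, where $b_n$ is the distribution of the one-dimensional walk. Since $m$ is even, $g_t(u\mathbf w)$ is nonincreasing in $u$. The alternating sum is thus at most $g_t(\mathbf w)\le g_1(\mathbf w)$.

At $t=1$, integrating out one momentum gives

$$
g_1(\mathbf w)=-\frac1{2\pi}\int_0^{2\pi}F(\xi)\cos m\xi\,d\xi,
$$

with $F(\xi)=2\operatorname{arsinh}(\sin\frac\xi2)$ for $\mathbf w=(m,0)$ and $F(\xi)=\ln(1+\sin\frac\xi2)$ for $\mathbf w=(m,m)$. Both functions are concave on $[0,2\pi]$. Two integrations by parts give

$$
g_1(\mathbf w)=\frac1{2\pi m^2}\int_0^{2\pi}[-F''(\xi)](1-\cos m\xi)\,d\xi\le\frac{F'(0)-F'(2\pi)}{\pi m^2}.
$$

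The numerator is $2$ in the first case, where $\ell^2=m^2$, and $1$ in the second, where $\ell^2=2m^2$. In both cases Eq. (5) holds with $\gamma=2/\pi$ for every $\beta\ge0$. Since $2/\pi<16\ln2/17$, Theorem 2 applies for every $\alpha<7/32$, and Eq. (7) follows. ∎
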